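\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[Quantum percolation on spread-out lattices]{Delocalization at the band center for quantum percolation on spread-out lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the adjacency operator of Bernoulli bond percolation on spread-out bipartite lattices in dimensions three and four is not exponentially dynamically localized at energy zero. It suffices that the variance of the vertex degree exceed an absolute constant. The result follows from a theorem on the kernel of this operator. That theorem holds in every dimension $d\ge3$ and shows that the zero-energy Green function is not square summable at most vertices.
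\end{abstract}

\maketitle

\section{Introduction}

We consider a quantum particle hopping with unit amplitude along the open bonds of a percolation configuration. For $x\in\Z^d$ put $\sigma(x)=(-1)^{x_1+\dots+x_d}$, and call $x$ even or odd according to this sign. Given an integer $M\ge1$, let $\G_M$ be the graph on $\Z^d$ in which
\[
x\sim y \quad\Longleftrightarrow\quad \sigma(x)\ne\sigma(y) \ \text{ and }\ \|x-y\|_1\le M .
\]
Thus $\G_1$ is the nearest-neighbor lattice, and $\G_M$ is its bipartite spread-out version. We write $D$ for the degree of $\G_M$. The bonds carry independent variables $\omega_{xy}\in\{0,1\}$ with $\PP(\omega_{xy}=1)=p\in(0,1)$, and the Hamiltonian is
\begin{equation}\label{model}
(Af)(x)=\sum_{y\sim x}\omega_{xy}f(y),\qquad f\in\ell^2(\Z^d).
\end{equation}
The relevant parameter will be the variance of the number of open bonds at a vertex,
\[
\lambda=Dp(1-p).
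\]

The quantum percolation problem goes back to de Gennes, Lafore and Millot \cite{GLM}. It asks whether a sufficiently well connected infinite cluster can fail to localize the particle. We study the dynamical form of this question. Let $P_I$ be the spectral projection of $A$ for an interval $I$, and let $|\cdot|$ be the maximum norm. We say that $A$ is \emph{localized in $I$ with exponent} $\zeta\in(0,1]$ if there are $C,a<\infty$ and $\gamma>0$, which may depend on $\omega$, such that
\begin{equation}\label{loc}
\sup_{t\in\R}\,\bigl|\langle\delta_y,e^{-itA}P_I\delta_x\rangle\bigr|\le C(1+|x|)^a e^{-\gamma|x-y|^\zeta}\qquad\text{for all }x,y\in\Z^d .
\end{equation}
This is a version of the semi-uniform localization of \cite{RJLS}. In the localized regime of the Anderson model, the fractional moment method gives \eqref{loc} with $\zeta=1$ \cite{A}, and multiscale analysis gives it for every $\zeta<1$ \cite{GK}.

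We show that there is an absolute constant $\lambda_0$ with the following property. If $\lambda\ge\lambda_0$ and $I$ is an open interval containing $0$, then \eqref{loc} fails almost surely
\begin{equation}\label{range}
\text{for every $\zeta>\tfrac12$ if $d=3$,}\qquad\text{and for $\zeta=1$ if $d=4$.}
\end{equation}
The condition on $\lambda$ holds for $2\lambda_0/D\le p\le1-2\lambda_0/D$. Since the classical threshold is at least $1/D$, this range begins within a constant factor of that threshold, uniformly in $M$. In particular, the mean degree may stay bounded as $M$ grows.

The proof has two parts. In Section~\ref{s2} we show that localization is impossible if, with positive probability, $\delta_0$ is orthogonal to the kernel of $A$ without being in its range. Closing all bonds at such a vertex creates exactly one zero mode. The imbalance between even and odd zero modes in a box of side $L$ therefore fluctuates by $L^{d/2}$. It has to be compensated by states of very small non-zero energy, and we show that localized states cannot do this. In Sections~\ref{s3} and~\ref{s4} we prove that most vertices have the required property when $d\ge3$ and $\lambda$ is large. This is a Peierls argument in which the rank of a $0/1$ matrix plays the role of the free energy. In Section~\ref{s5} we show that there are no such vertices when $d=2$.

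Our results do not settle the quantum percolation problem in full. They require $M$ to be large, and they concern a single energy. We prove neither absolutely continuous spectrum nor power-law transport.

We end the introduction with a discussion of earlier work and of the ideas that we take from it.

On trees, percolation is known to preserve absolutely continuous spectrum in suitable regimes, by Bordenave \cite{B} and Arras and Bordenave \cite{AB}. Becker and Oltman \cite{BO} recently showed that on regular trees this happens only strictly above the classical threshold. Closest to our work is the paper of Coste and Salez \cite{CS} on energy zero for Galton--Watson trees. We use their division of the vertices into three types. All these papers depend on the recursion for the resolvent of a tree.

On Euclidean lattices, the rigorous results known to us concern finitely supported eigenfunctions and the density of states; see \cite{CCFST,V,LV,BSV}. We are not aware of an earlier proof that \eqref{loc} fails for the operator \eqref{model}, for any $d$, $M$ and $p<1$. Absolutely continuous spectrum for the weakly disordered Anderson model in $d\ge3$ has recently been obtained in \cite{O}, for uniformly distributed potentials. That theorem does not cover Bernoulli bond disorder. Delocalization at isolated energies is known for one-dimensional polymer models \cite{JSS} and for random Landau Hamiltonians \cite{GKS}. The mechanisms there, commuting transfer matrices and the Hall conductance, are not available here.

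Physicists have long regarded the band center of bipartite models as exceptional \cite{GW}. Bhola, Biswas, Islam and Damle \cite{BBID} studied the zero modes of diluted lattices numerically by means of maximum matchings. Matchings determine the kernel when the hopping amplitudes are generic. They do not determine it for unit amplitudes, where exact cancellations occur. We control these cancellations by exposing rows one at a time and applying a Littlewood--Offord bound, an idea due to Koml\'os \cite{K}. The comparison of volume fluctuations with surface terms is that of Imry and Ma \cite{IM} and of Aizenman and Wehr \cite{AW,WA}. The transformation of the disorder inside a contour is adapted from Ding and Zhuang \cite{DZ}, and the coarse graining is that of Chalker \cite{Ch} and of Fisher, Fr\"ohlich and Spencer \cite{FFS}.

\section{The main result}\label{s2}

Throughout, $d\ge2$. The law of $\omega$ is invariant and ergodic under all translations of $\Z^d$, including those that exchange even and odd vertices. We write $P_E$ for the projection onto $\ker(A-E)$, and $G_\eta=(A-i\eta)^{-1}$ for $\eta>0$. Viewing $\sigma$ as a multiplication operator, we have $\sigma A\sigma=-A$.

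\begin{definition}
A vertex $x$ is \emph{critical} if $P_0\delta_x=0$ and $\delta_x\notin\Ran A$.
\end{definition}

Equivalently, the spectral measure $\mu_x$ of $\delta_x$ has no atom at $0$ and satisfies $\int E^{-2}\,d\mu_x(E)=\infty$. This integral is the quantity in the Simon--Wolff criterion \cite{SW}. A critical vertex necessarily lies in an infinite cluster.

\begin{theorem}\label{crit}
For every $d\ge3$ and $\varepsilon>0$ there is $\lambda_0(d,\varepsilon)<\infty$ such that
\[
\PP(0\text{ is critical})\ge1-\varepsilon
\]
for all $M$ and $p$ with $Dp(1-p)\ge\lambda_0(d,\varepsilon)$.
\end{theorem}

The second theorem holds for all $M\ge1$ and $p\in(0,1)$.

\begin{theorem}\label{dyn}
Let $d=3$ and $\frac12<\zeta\le1$, or let $d=4$ and $\zeta=1$. Suppose that $\PP(0\text{ is critical})>0$. Then, for every open interval $I\ni0$, almost surely $A$ is not localized in $I$ with exponent $\zeta$.
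\end{theorem}

Together they give the statement \eqref{range}, and also the following averaged version of it.

\begin{coro}
Let $d$ and $\zeta$ be as in Theorem~\ref{dyn}, and let $\lambda\ge\lambda_0(d,\frac12)$. Then, for every open interval $I\ni0$ and every $\gamma>0$,
\[
\E\,\sup_{t\in\R}\sum_{x}e^{\gamma|x|^\zeta}\bigl|\langle\delta_x,e^{-itA}P_I\delta_0\rangle\bigr|^2=\infty .
\]
\end{coro}

\begin{proof}
Otherwise translation invariance shows that
\[
\sum_{x,y}(1+|x|)^{-d-1}e^{\gamma|x-y|^\zeta/2}\sup_t\bigl|\langle\delta_y,e^{-itA}P_I\delta_x\rangle\bigr|^2
\]
has finite expectation. Then \eqref{loc} holds almost surely.
\end{proof}

In every dimension $d\ge3$, Theorem~\ref{crit} says that the following applies to most vertices.

\begin{coro}\label{escape}
Let $x$ be critical. As $\eta\downarrow0$, we have $\|G_\eta\delta_x\|\to\infty$, and $G_\eta\delta_x/\|G_\eta\delta_x\|$ tends weakly to zero. The equation $Au=0$ has a solution with $u(x)\neq0$, and no such solution is square summable.
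\end{coro}

\begin{proof}
We have $\|G_\eta\delta_x\|^2=\int(E^2+\eta^2)^{-1}d\mu_x(E)\to\infty$. Since $AG_\eta\delta_x=\delta_x+i\eta G_\eta\delta_x$, every weak limit point of the normalized vectors lies in $\ker A$. It is also orthogonal to $\ker A$, because $P_0G_\eta\delta_x=0$. Hence it vanishes.

On the space of finitely supported functions there is a linear functional that vanishes on the image of $A$ and equals $1$ at $\delta_x$. It is given by a solution $u$ with $u(x)=1$. Finally, $P_0\delta_x=0$ means that all $\ell^2$ solutions vanish at $x$.
\end{proof}

Theorem~\ref{crit} is proved in Section~\ref{s4}. We prove Theorem~\ref{dyn} at the end of this section, after four lemmas. Constants in this section may depend on $d$, $M$ and $p$.

Let $\varphi_\eta(E)=\eta^2/(E^2+\eta^2)$ for $\eta>0$, and let $\varphi_0$ be the indicator function of $\{0\}$. Define the \emph{charge density}
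\[
q_\eta(y)=\sigma(y)\langle\delta_y,\varphi_\eta(A)\delta_y\rangle,\qquad \eta\ge0 .
\]
Then $q_\eta\to q_0$ pointwise as $\eta\downarrow0$, and $\sigma(q_\eta-q_0)\ge0$.

\begin{lemma}\label{rank}
If the operators $A$, $A'$ of two configurations differ by an operator of rank at most $k$, then $\sum_y|q_\eta(y)-q'_\eta(y)|\le2k$ for all $\eta\ge0$.
\end{lemma}

\begin{proof}
For $\eta>0$ we have $\varphi_\eta(A)=\eta\operatorname{Im}G_\eta$. So $\varphi_\eta(A)-\varphi_\eta(A')$ has rank at most $2k$ and norm at most $1$, and hence trace norm at most $2k$. Fatou's lemma gives the case $\eta=0$.
\end{proof}

Let $\omega^x$ be the configuration obtained from $\omega$ by closing all bonds at $x$. We mark the corresponding objects by a superscript $x$. Define the probability measure
\[
\pi_{x,\eta}(y)=\frac{|G_\eta(y,x)|^2}{\|G_\eta\delta_x\|^2},\qquad\eta>0 .
\]

\begin{lemma}\label{vacancy}
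The pointwise limit $\pi_{x,0}=\lim_{\eta\downarrow0}\pi_{x,\eta}$ exists and has total mass at most $1$. It vanishes if $x$ is critical. For all $\eta\ge0$,
\begin{equation}\label{response}
q_\eta^x-q_\eta=\sigma(x)\,(\delta_x-\pi_{x,\eta}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta>0$ and $\psi=G_\eta\delta_x=(A+i\eta)(A^2+\eta^2)^{-1}\delta_x$. The entries of $\psi$ are purely imaginary at vertices with the parity of $x$, and real at the other vertices. Thus
\[
\psi(y)^2=-\sigma(x)\sigma(y)|\psi(y)|^2,\qquad \psi(x)=i\eta\|\psi\|^2 .
\]
For $y\neq x$, the Schur complement formula gives
\[
G_\eta^x(y,y)-G_\eta(y,y)=-\frac{\psi(y)^2}{\psi(x)}=-\frac{i}{\eta}\,\sigma(x)\sigma(y)\,\pi_{x,\eta}(y),
\]
which proves \eqref{response} at $y$. At $x$ we have $q^x_\eta(x)=\sigma(x)$ and $q_\eta(x)=\sigma(x)\eta^2\|\psi\|^2=\sigma(x)\pi_{x,\eta}(x)$. Now let $\eta\downarrow0$, and use Fatou's lemma and Corollary~\ref{escape}.
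\end{proof}

The next lemma replaces a Wegner estimate. It is the integrality argument of L\"uck \cite{L}; see also \cite{V}.

\begin{lemma}\label{log}
Let $\rho(R)=\E\,(q_\eta(0)-q_0(0))$, where $\eta=e^{-R}$. Then $\int_0^\infty\rho(R)\,dR<\infty$. In particular, there are $R_j\to\infty$ with $\rho(R_j)R_j\log R_j\to0$.
\end{lemma}

\begin{proof}
Let $A_N$ be the restriction of $A$ to a cube of side $N$. Closing the bonds that leave the cube is a perturbation of rank $O(N^{d-1})$. By Lemma~\ref{rank},
\[
\rho(R)=\lim_{N\to\infty}N^{-d}\,\E\sum_{E\ne0}\varphi_{e^{-R}}(E),
\]
where the sum runs over the non-zero eigenvalues of $A_N$ with multiplicity. Their product is a non-zero integer, since up to sign it is a coefficient of the characteristic polynomial. Hence
\[
\sum_{E\neq0}\int_0^\infty\varphi_{e^{-R}}(E)\,dR=\sum_{E\ne0}\Bigl(\tfrac12\log(1+E^2)-\log|E|\Bigr)\le\tfrac12N^d\log(1+D^2).
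\]
Fatou's lemma gives the first claim. The second follows because $1/(R\log R)$ is not integrable at infinity.
\end{proof}

Fix $\gamma>0$ and $\zeta\in(0,1]$. For a large real number $L$ put
\begin{equation}\label{scales}
R=\tfrac14\gamma L^\zeta,\qquad \eta=e^{-R},\qquad \theta(y)=\min\bigl\{1,(2-|y|/L)_+\bigr\},
\end{equation}
and let
\[
F_L=\sum_y\theta(y)\bigl(q_\eta(y)-q_0(y)\bigr).
\]
This is the charge carried by the states of small non-zero energy in a box of side comparable to $L$.

\begin{lemma}\label{conseq}
Suppose that $\omega$ satisfies \eqref{loc} for an open interval $I\ni0$. Then, as $L\to\infty$,
\begin{equation}\label{tight}
\pi_{0,\eta}\bigl(\{y:|y|\le L/2\}\bigr)\to1 .
\end{equation}
Moreover, with $r_L=\bigl(\gamma^{-1}(d+2a+1)\log L\bigr)^{1/\zeta}$,
\begin{equation}\label{dipole}
|F_L|\le\frac{2r_L}{L}\sum_{|x|\le2L}\sigma(x)\bigl(q_\eta(x)-q_0(x)\bigr)+o(1).
\end{equation}
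\end{lemma}

\begin{proof}
Since $G_\eta=i\int_0^\infty e^{-\eta t}e^{-itA}\,dt$, the part of $G_\eta P_I\delta_0$ in the region $|y|>L/2$ has norm $O(\eta^{-1}e^{-\gamma L^\zeta/3})=o(1)$. The vectors $G_\eta(1-P_I)\delta_0$ converge in $\ell^2$ as $\eta\downarrow0$, so their parts in this region also tend to zero. As $\|G_\eta\delta_0\|\ge(D+1)^{-1}$, we obtain \eqref{tight}.

By Wiener's theorem, the time average of $|\langle\delta_y,e^{-itA}P_I\delta_x\rangle|^2$ equals $\sum_{E\in I}P_E(x,y)^2$. Summing over $y$ by dominated convergence gives $\sum_{E\in I}P_E(x,x)=P_I(x,x)$. So the spectrum in $I$ is pure point. Put
\[
J(x,y)=\sum_{E\in I\setminus\{0\}}\varphi_\eta(E)P_E(x,y)^2,\qquad j(x)=\sum_yJ(x,y).
\]
The kernel $J$ is symmetric and non-negative, and it is bounded by the square of the right-hand side of \eqref{loc}. Uniformly in $x$,
\[
0\le\sigma(x)\bigl(q_\eta(x)-q_0(x)\bigr)-j(x)\le O(\eta^2).
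\]
For $E\ne0$, the operator $\sigma$ maps $\Ran P_E$ onto the orthogonal subspace $\Ran P_{-E}$. Hence $\sum_x\sigma(x)J(x,y)=0$ for every $y$, and
\[
F_L=\sum_{x,y}\bigl(\theta(x)-\theta(y)\bigr)\sigma(x)J(x,y)+O(L^d\eta^2).
\]
Only pairs with at least one point in $\{|x|\le2L\}$ contribute. By the symmetry of $J$, the absolute value of the double sum is at most
\[
2\sum_{|x|\le2L}\sum_y\min\Bigl\{1,\frac{|x-y|}{L}\Bigr\}J(x,y)\le\frac{2r_L}{L}\sum_{|x|\le2L}j(x)+O\bigl(L^{d+2a}e^{-\gamma r_L^\zeta}\bigr).
\]
The last term is $O(1/L)$, and \eqref{dipole} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyn}.]
For fixed $a$ and $\gamma$, the event that \eqref{loc} holds with some $C$ is translation invariant. It suffices to consider countably many pairs $(a,\gamma)$. If the theorem were false, ergodicity would therefore give deterministic $a$ and $\gamma$ for which \eqref{loc} holds almost surely. Assume this, and let $L\to\infty$ along the sequence that corresponds, by \eqref{scales}, to the $R_j$ of Lemma~\ref{log}.

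The expectation of the main term in \eqref{dipole} is
\[
O\bigl(r_LL^{d-1}\rho(R)\bigr)=o\bigl(L^{d-1-\zeta}(\log L)^{1/\zeta-1}\bigr).
\]
This is $o(L^{d/2})$ in both cases of the theorem. Hence
\begin{equation}\label{small}
L^{-d/2}F_L\to0\quad\text{in probability.}
\end{equation}

We now bound the fluctuations of $F_L$ from below. Let $\alpha=\PP(0\text{ is critical})$, and let $\mathcal X$ be the set of even vertices $x$ with $|x|\le L/2$. For $x\in\mathcal X$, Lemma~\ref{vacancy} gives
\begin{align*}
F_L(\omega^x)-F_L(\omega)&=\sum_y\theta(y)\bigl(\pi_{x,0}(y)-\pi_{x,\eta}(y)\bigr)\\
&\le \mathbf 1_{\{x\text{ is not critical}\}}-\pi_{x,\eta}\bigl(\{y:|y-x|\le L/2\}\bigr).
\end{align*}
By \eqref{tight} and translation invariance, for large $L$ we have
\begin{equation}\label{shift}
\E F_L(\omega^x)-\E F_L(\omega)\le-\alpha/2\qquad\text{for all }x\in\mathcal X .
\end{equation}

Let $\mathcal F$ be the $\sigma$-algebra generated by the bonds with no endpoint in $\mathcal X$. Put $\kappa=(1-p)^D$ and $\xi_x=\mathbf 1_{\{\omega=\omega^x\}}-\kappa$. Distinct even vertices share no bond. So the variables $\xi_x$, $x\in\mathcal X$, are independent of each other and of $\mathcal F$. They are centered and have variance $\kappa(1-\kappa)$, and
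\[
\E(F_L\xi_x)=\kappa\bigl(\E F_L(\omega^x)-\E F_L(\omega)\bigr).
\]
Bessel's inequality and \eqref{shift} give $\E\,(F_L-\E(F_L|\mathcal F))^2\ge cL^d$ with $c>0$.

Let $F_L'$ be obtained from $F_L$ by resampling all bonds at the vertices of $\mathcal X$. Then
\begin{equation}\label{big}
\E\,(F_L-F_L')^2\ge2cL^d .
\end{equation}
Changing the bonds at one vertex is a perturbation of rank at most two. By Lemma~\ref{rank} it changes $F_L$ by at most $8$. We use McDiarmid's inequality \cite{M}: if a function of $k$ independent variables changes by at most $1$ when one variable is changed, then it exceeds its mean by $t$ with probability at most $e^{-2t^2/k}$. Applied conditionally on $\mathcal F$, it shows that $L^{-d/2}(F_L-F_L')$ has bounded fourth moment. By \eqref{small}, this variable tends to zero in probability, and hence in mean square. This contradicts \eqref{big}.
\end{proof}

\section{Zero modes: Cells and deterministic estimates}\label{s3}

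In this section and the next, $d\ge3$, all functions are real, and $c$, $C$ denote positive constants that depend only on $d$. The support of a space of functions is the union of the supports of its elements.

We first reduce Theorem~\ref{crit} to a statement about finitely supported functions. The first assertion of the following lemma is known \cite{LV}; we include the short proof.

\begin{lemma}\label{finite}
Almost surely, the finitely supported elements of $\ker A$ are dense in $\ker A$. Almost surely, every vertex $x$ that is not critical has one of the following properties.
\begin{itemize}
\item[(i)] There is a finitely supported $f$, living on the vertices with the parity of $x$, such that $Af=0$ and $f(x)\ne0$.
\item[(ii)] There is a finitely supported $f$, living on the vertices of the other parity, such that $Af=\delta_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P'\le P_0$ be the projection onto the closure of the finitely supported elements of $\ker A$. Let $Q$ be a cube of side $N$, and let $\mathcal W$ be the space of restrictions to $Q$ of elements of $\ker A$. Then $\tr(\mathbf 1_QP_0)\le\dim\mathcal W$. An element of $\mathcal W$ that vanishes within distance $2M$ of the complement of $Q$ belongs to $\ker A$ when extended by zero. Hence
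\[
\dim\mathcal W\le\tr(\mathbf 1_QP')+O(N^{d-1}).
\]
Taking expectations and letting $N\to\infty$ gives $\E P_0(0,0)\le\E P'(0,0)$. By translation invariance, $P'=P_0$ almost surely.

The even and odd parts of an element of $\ker A$ lie in $\ker A$. So $P_0\delta_x\ne0$ implies (i). Suppose instead that $\delta_x=Ah$ with $h\in\ell^2$. We may assume that $h$ lives on the vertices of parity opposite to $x$. Then $h\in\ker A^x$ and $(Ah)(x)=1$. The law of $\omega^x$ is absolutely continuous with respect to $\PP$, so the first assertion applies to $A^x$. It gives a finitely supported $f\in\ker A^x$ on the same sublattice with $(Af)(x)\ne0$. A multiple of $f$ satisfies (ii).
\end{proof}

Since $D\ge4\lambda$, we may assume that $M\ge12d$. Put
\[
\ell=2\lfloor M/(4d)\rfloor,\qquad m=\ell^d/2,\qquad r=3d,\qquad s=r+1,\qquad b=2(2s+1)^d .
\]
Then $2d\ell\le M\le r\ell$ and $m\ge cD$. We partition the vertices into the \emph{cells} $\ell z+\{0,\dots,\ell-1\}^d$, and identify a cell with its label $z\in\Z^d$. Each cell contains $m$ even and $m$ odd vertices. The choice of $\ell$ has two consequences.
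\begin{itemize}
\item[(C1)] If $|z-z'|\le1$, then every even vertex of $z$ is adjacent in $\G_M$ to every odd vertex of $z'$.
\item[(C2)] If a vertex of $z$ is adjacent in $\G_M$ to a vertex of $z'$, then $|z-z'|\le r$.
\end{itemize}
For a set $X$ of cells, $X_k$ denotes the set of cells at distance at most $k$ from $X$. The sets of even and odd vertices in the cells of $X$ are denoted by $X^+$ and $X^-$.

Let $\Lambda$ be a large cube of cells centered at $0$, and define
\begin{align*}
\nu(\omega)&=\dim\{f:\supp f\subset\Lambda^+,\ Af=0\},\\
\K&=\{f:\supp f\subset\Lambda^+,\ \supp Af\subset\{0\}^-\}.
\end{align*}
The equations in the cell $0$ are dropped from $\K$ so that both cases of Lemma~\ref{finite} can be treated together. Fix $0<\beta\le1/(16db)$. A cell is \emph{active} if it contains at least $\beta m$ points of $\supp\K$. Our goal is the following estimate.

\begin{prop}\label{inactive}
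For fixed $\beta$, the probability that some cell of $\{0\}_r$ is active tends to zero as $\lambda\to\infty$, uniformly in $M$, $p$ and $\Lambda$.
\end{prop}

A \emph{face} is a pair of cells whose labels differ by a coordinate unit vector. The distance from a face is the distance from the nearer of its two cells. Let $\partial X$ be the set of faces with exactly one cell in $X$, and let $W(X)$ be the set of cells at distance at most $s$ from $\partial X$.

\begin{definition}
A \emph{droplet} is a finite set $X$ of cells that meets $\{0\}_r$, such that any two faces of $\partial X$ are joined by a chain of faces of $\partial X$ with consecutive distances at most $2s$. We write $\Cn$ for the set of droplets with $|\partial X|=n$.
\end{definition}

For $X\in\Cn$ we have $|W(X)|\le bn$. The boundary $\partial X$ has diameter at most $Cn$ and surrounds a cell of $\{0\}_r$. Traversing a spanning tree, we obtain a walk that starts at $0$, has length at most $Cn$, and visits every face of $\partial X$. Consequently $|\Cn|\le C^n$.

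\begin{lemma}\label{contour}
If $S\subset\Lambda$ meets $\{0\}_r$, then there is a droplet $X\subset\Lambda$ that coincides with $S$ on $W(X)$.
\end{lemma}

\begin{proof}
Split $\partial S$ into classes that are connected by steps of length at most $2s$. The faces of $\partial S$ on any unit square of the cell lattice belong to one class. So the restriction of the discrete gradient of $\mathbf 1_S$ to a class $\Gamma$ is closed. It is therefore the gradient of a function $h_\Gamma$, which we normalize to vanish outside $\Lambda$. We have $\sum_\Gamma h_\Gamma=\mathbf 1_S$.

The set of cells at distance at most $s$ from $\Gamma$ is connected through faces, and it meets no other class. Thus $h_\Gamma-\mathbf 1_S$ is constant on this set. Every other cell can be joined to it without crossing $\Gamma$. Hence $h_\Gamma$ takes exactly two values, which are either $0,1$ or $-1,0$. In the first case $h_\Gamma=\mathbf 1_X$, where $\partial X=\Gamma$ and $X$ coincides with $S$ on $W(X)$. For $z\in S\cap\{0\}_r$, at least one class has $h_\Gamma(z)=1$, and this class gives the droplet.
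\end{proof}

For $X\in\Cn$ define
\[
Y=Y(X)=\{z:\{z\}_r\subset X\},\qquad T=X_1\setminus Y .
\]
The sets $T$ and $X_s\setminus X$ are contained in $W(X)$. By (C2), all neighbors of $Y^-$ lie in $X^+$. We also have $|X_1\setminus X|\ge n/(2d)$. Moreover $|X_1\setminus X|\ge3^d-1$, because $|U+U'|\ge|U|+|U'|-1$ for non-empty finite subsets of $\Z^d$. It follows that
\begin{equation}\label{surplus}
|X_1\setminus X|-2\ge\frac{n}{4d}.
\end{equation}

We need two constructions. The first imposes the equations near $\partial X$ one at a time. Given $Z\subset(X_s\setminus X)^+$, let
\[
V_0=\{f:\supp f\subset X^+\cup Z,\ Af=0\text{ on }(Y\setminus\{0\})^-\}.
\]
List the vertices of $(T\setminus\{0\})^-$ in lexicographic order as $y_1,\dots,y_N$, and put
\[
V_j=\{f\in V_{j-1}:(Af)(y_j)=0\}.
\]
Call the index $j$ \emph{wasted} if $V_j=V_{j-1}$ and $y_j$ has at least $\beta m$ neighbors in $\G_M$ that belong to $\supp V_{j-1}$. Let $w(X,Z)$ be the number of wasted indices.

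The second construction exchanges the two parities inside a finite set $U$ of cells. Let $u=(1,0,\dots,0)$, let $B(U)$ be the set of bonds with an endpoint in $U^-$, and let $\omega'$ be an independent copy of $\omega$. For a bond $e$ set
\[
(\tau_U\omega)_e=\begin{cases}\omega_{e-u}&\text{if } e-u\in B(U),\\ \omega'_e&\text{if } e-u\notin B(U)\text{ and } e\in B(U),\\ \omega_e&\text{otherwise.}\end{cases}
\]
No variable is used twice, so $\tau_U\omega$ has law $\PP$.

The next lemma is the central step. It says that an active droplet either wastes many equations, or gains many zero modes when the parities inside it are exchanged.

\begin{lemma}\label{peierls}
Suppose that some cell of $\{0\}_r$ is active. Then there are $n\ge1$, $X\in\Cn$ and $Z\subset(X_s\setminus X)^+$ such that, for every $\omega'$,
\[
\nu(\tau_{Y(X)}\omega)-\nu(\omega)\ge\frac{3mn}{16d}-w(X,Z).
\]
\end{lemma}

\begin{proof}
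Apply Lemma~\ref{contour} to the set of active cells. This gives $X\in\Cn$ with $X\subset\Lambda$ such that the active cells of $W(X)$ are exactly those in $X$. Let $Z=\supp\K\cap(X_s\setminus X)^+$. The cells of $X_s\setminus X$ are not active, so
\begin{equation}\label{Zsmall}
|Z|\le\beta mbn\le\frac{mn}{16d}.
\end{equation}

By (C2), the equations at the vertices of $X_1^-$ involve only values on $X_s^+$. Hence the restriction to $X_s^+$ of any $f\in\K$ belongs to $V_N$. Writing $\K_0=\{f\in\K:f=0\text{ on }X_s^+\}$, we obtain
\begin{equation}\label{upper}
\nu(\omega)\le\dim\K\le\dim V_N+\dim\K_0 .
\end{equation}

Every cell of $T$ is at distance at most $1$ from a cell of $X\cap W(X)$, which is active. By (C1), every $y_j$ therefore has at least $\beta m$ neighbors in $\supp V_N\subset\supp V_{j-1}$. So each index that is not wasted lowers the dimension by one.

Let $\nu^-=\dim\{g:\supp g\subset Y^-,\ Ag=0\}$. All neighbors of $Y^-$ lie in $X^+$. By transposition, the equations at the vertices of $Y^-$ have rank $m|Y|-\nu^-$ on the functions supported in $X^+\cup Z$. Omitting the cell $0$ removes at most $m$ equations in all. Since $|Y|+|T|=|X_1|$, we get
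\begin{equation}\label{dimV}
\begin{split}
\dim V_N&\le m|X|+|Z|-(m|Y|-\nu^-)-m|T|+m+w(X,Z)\\
&=\nu^--m|X_1\setminus X|+m+|Z|+w(X,Z).
\end{split}
\end{equation}

Now let $\widetilde A$ be the operator of the configuration $\tau_Y\omega$. If $\supp g\subset Y^-$ and $Ag=0$, then $g(\cdot-u)$ lies in $\ker\widetilde A$ and is supported in $Y^-+u\subset X^+$. Every bond on which $\tau_Y\omega$ and $\omega$ differ has its even endpoint in $X^+$. Hence $\widetilde Af=Af$ for $f\in\K_0$, and a subspace of $\K_0$ of codimension at most $m$ lies in $\ker\widetilde A$. The two families of zero modes have disjoint supports in $\Lambda^+$. Therefore
\begin{equation}\label{lower}
\nu(\tau_Y\omega)\ge\nu^-+\dim\K_0-m .
\end{equation}
Combining \eqref{upper}, \eqref{dimV} and \eqref{lower} gives
\[
\nu(\tau_Y\omega)-\nu(\omega)\ge m\bigl(|X_1\setminus X|-2\bigr)-|Z|-w(X,Z).
\]
The lemma follows from \eqref{surplus} and \eqref{Zsmall}.
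\end{proof}

\section{Zero modes: Probabilistic estimates}\label{s4}

We now show that both alternatives in Lemma~\ref{peierls} are unlikely. For the first we use the Kolmogorov--Rogozin inequality \cite{R} in the following form. If $a_1,\dots,a_k$ are non-zero real numbers and $\omega_1,\dots,\omega_k$ are independent Bernoulli variables with parameter $p$, then
\begin{equation}\label{LO}
\sup_{t\in\R}\PP\Bigl(\sum_ia_i\omega_i=t\Bigr)\le C\bigl(kp(1-p)\bigr)^{-1/2}.
\end{equation}

\begin{lemma}\label{waste}
For fixed $\beta$, the probability that $w(X,Z)\ge mn/(16d)$ for some $n$, some $X\in\Cn$ and some $Z\subset(X_s\setminus X)^+$ tends to zero as $\lambda\to\infty$, uniformly in $M$ and $p$.
\end{lemma}

\begin{proof}
Fix $X$ and $Z$, and condition on the bonds at the vertices of $Y^-\cup\{y_1,\dots,y_{j-1}\}$. They determine $V_{j-1}$. They are independent of the bonds at $y_j$, since each bond has only one odd endpoint.

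A real vector space is not a finite union of proper subspaces. We can therefore choose $f\in V_{j-1}$, depending only on the bonds exposed so far, with $\supp f=\supp V_{j-1}$. If $j$ is wasted, then
\[
\sum_{x\sim y_j}\omega_{xy_j}f(x)=0,
\]
and at least $\beta m$ of the coefficients $f(x)$ are non-zero. By \eqref{LO} and $m\ge cD$, the conditional probability that $j$ is wasted is at most $\delta=C(\beta\lambda)^{-1/2}$.

Assume that $\delta<1$. Since $N\le bmn$, a union bound over sets of wasted indices gives
\[
\PP\bigl(w(X,Z)\ge mn/(16d)\bigr)\le2^{bmn}\delta^{mn/(16d)}.
\]
There are at most $C^n$ choices of $X$, and at most $2^{bmn}$ choices of $Z$ for each $X$. The probability in the lemma is thus at most
\[
\sum_{n\ge1}\bigl(C\,4^b\,\delta^{1/(16d)}\bigr)^{mn},
\]
which tends to zero with $\delta$.
\end{proof}

The second alternative is excluded by concentration. The next lemma is the analogue of the increment bound in \cite{DZ}.

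\begin{lemma}\label{increment}
For distinct finite sets $U$, $U'$ of cells and $t>0$,
\[
\PP\bigl(\nu(\tau_U\omega)-\nu(\tau_{U'}\omega)\ge t\bigr)\le2\exp\Bigl(-\frac{t^2}{4m|U\triangle U'|}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Delta=U\triangle U'$, and call a bond exceptional if it belongs to $B(\Delta)\cup(B(\Delta)+u)$. At every other bond, $\tau_U\omega$ and $\tau_{U'}\omega$ use the same variable. Condition on these common variables. In each of the two configurations, the exceptional bonds then carry independent Bernoulli variables with parameter $p$. Hence $\nu(\tau_U\omega)$ and $\nu(\tau_{U'}\omega)$ have the same conditional mean.

Assign each exceptional bond to an endpoint in $\Delta^-\cup(\Delta^-+u)$. This forms at most $2m|\Delta|$ groups. Changing one group changes one row or one column of the matrix $(A(y,x))_{y\text{ odd},\,x\in\Lambda^+}$. So it changes $\nu$, the nullity of this matrix, by at most one. Apply McDiarmid's inequality, with deviation $t/2$, to each of the two configurations.
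\end{proof}

\begin{lemma}\label{chain}
The probability that $\nu(\tau_{Y(X)}\omega)-\nu(\omega)\ge mn/(8d)$ for some $n$ and some $X\in\Cn$ tends to zero as $m\to\infty$, uniformly in $p$ and $\Lambda$.
\end{lemma}

\begin{proof}
Fix $n$. For $X\in\Cn$ let $U_0=Y(X)$, and let $U_{k+1}=X^k$ for $0\le k\le K$, where $X^0=X,\dots,X^K=\emptyset$ are the sets of Lemma~\ref{coarse}. We have $|U_0\triangle U_1|\le bn$. Since $d\ge3$, that lemma gives $2^K\le Cn^{1/2}$ and
\[
|U_k\triangle U_{k+1}|\le C2^kn,\qquad 0\le k\le K .
\]
It also shows that at most $\exp(C(k+1)4^{-k}n)$ pairs $(U_k,U_{k+1})$ arise as $X$ runs through $\Cn$.

Let $t_k=mn/(16d(k+1)^2)$, so that $\sum_kt_k<mn/(8d)$. As $\tau_\emptyset\omega=\omega$, the event in question requires that
\[
\nu(\tau_{U_k}\omega)-\nu(\tau_{U_{k+1}}\omega)\ge t_k
\]
for some $k$ and one of these pairs. By Lemma~\ref{increment}, this has probability at most
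\[
2\sum_{k=0}^K\exp\Bigl(C(k+1)4^{-k}n-cm(k+1)^{-4}2^{-k}n\Bigr).
\]
For large $m$, the first term in the exponent is at most half of the second, for every $k$. Also $(k+1)^{-4}2^{-k}n\ge cn^{1/3}$ for $k\le K$. The probability is therefore at most $Cn\exp(-cmn^{1/3})$. Now sum over $n\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inactive}.]
By Lemma~\ref{peierls}, an active cell in $\{0\}_r$ forces the event of Lemma~\ref{waste} or that of Lemma~\ref{chain}. Since $m\ge c\lambda$, both probabilities tend to zero as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}.]
The spaces $\K$ increase with $\Lambda$. Let $\Omega_0$ be the event that no cell of $\{0\}_r$ is active for any $\Lambda$. By Proposition~\ref{inactive}, $\PP(\Omega_0)\to1$ as $\lambda\to\infty$.

On $\Omega_0$, at most $\beta m$ even vertices of the cell $0$ have property (i) of Lemma~\ref{finite}. Consider next the odd vertices $x$ of this cell that have property (ii), say $Af_x=\delta_x$. The functions $f_x$ lie in $\K$ for large $\Lambda$. By (C2), their restrictions to $\{0\}_r^+$ determine $Af_x$ on the cell $0$. These restrictions are therefore linearly independent. On $\Omega_0$ they are supported in a common set of at most $(2r+1)^d\beta m$ points, which bounds their number.

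The probabilities of (i) and (ii) do not depend on the vertex. Taking expectations and dividing by $m$, we get
\[
\PP(0\text{ is not critical})\le\beta+(2r+1)^d\beta+2\bigl(1-\PP(\Omega_0)\bigr).
\]
Choose first $\beta$ small and then $\lambda$ large.
\end{proof}

\section{Further remarks}\label{s5}

\subsection{Dimension Two}

The assumption $d\ge3$ in Theorem~\ref{crit} cannot be dropped. The proof follows the argument of Aizenman and Wehr \cite{AW}.

\begin{prop}
If $d=2$, then for all $M\ge1$ and $p\in(0,1)$ there are almost surely no critical vertices.
\end{prop}

\begin{proof}
Constants here may depend on $M$ and $p$. Let $Q=\{1,\dots,2N\}^2$ and $\Phi=\sum_{y\in Q}q_0(y)$. If all bonds leaving $Q$ are closed, then $\Phi$ is the index of a square matrix, which is zero. By Lemma~\ref{rank}, $|\Phi|\le CN$ for every configuration.

Let $\PP_h$ be obtained from $\PP$ by isolating each even vertex of $Q$ independently with probability $h$. Let $\mathcal N$ be the number of even critical vertices in $Q$. Lemma~\ref{vacancy} gives $\Phi(\omega^x)-\Phi(\omega)\ge\mathbf 1_{\{x\text{ is critical}\}}$ for even $x\in Q$. Hence
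\[
\frac{d}{dh}\,\E_h\Phi=\frac1{1-h}\sum_{x\in Q\text{ even}}\E_h\bigl(\Phi(\omega^x)-\Phi(\omega)\bigr)\ge\E_h\,\mathcal N .
\]
Suppose that $\alpha=\PP(0\text{ is critical})>0$. By the ergodic theorem, $\PP(\mathcal N\ge\alpha N^2)\to1$. Fix $t>0$. With $\kappa=(1-p)^D$, the density of $\PP_h$ with respect to $\PP$ has second moment $(1+h^2(1-\kappa)/\kappa)^{2N^2}$. This is bounded for $h\le t/N$. So for large $N$ we have $\E_h\,\mathcal N\ge\alpha N^2/2$ for all such $h$. Integrating gives $2CN\ge t\alpha N/2$, which is false for large $t$.
\end{proof}

\subsection{Open Problems}

Theorem~\ref{dyn} applies to the nearest-neighbor lattice. To treat that model in dimensions three and four, it would be enough to show that critical vertices exist for some $p<1$. Our proof of Theorem~\ref{crit} does not give this. It needs (C1), which makes the support of a zero mode visible to many equations at once.

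The restriction \eqref{range} comes from Lemma~\ref{log}, which gives only a logarithmic bound on the density of small non-zero eigenvalues. A bound $\rho(R)\le CR^{-\chi}$ with $\chi>d/2-1$ would extend Theorem~\ref{dyn}, with $\zeta=1$ and the same proof, to dimension $d\ge5$. We do not know whether the integrated density of states is H\"older continuous at zero once its atom is removed. Nor do we know whether any polynomial moment of the position operator is unbounded in time.

\appendix

\section{Coarse graining of droplets}

The following lemma was used in the proof of Lemma~\ref{chain}. The construction is that of \cite{Ch,FFS}. We give the proof because our droplets need not be connected.

\begin{lemma}\label{coarse}
For every $n$ there is $K\ge1$ with $2^K\le Cn^{1/(d-1)}$ such that the following holds. To each $X\in\Cn$ one can assign sets $X^0=X,X^1,\dots,X^K=\emptyset$ with $|X^k\triangle X^{k+1}|\le C2^kn$. For $k<K$, at most
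\[
\exp\bigl(C(k+1)2^{-k(d-1)}n\bigr)
\]
pairs $(X^k,X^{k+1})$ arise as $X$ runs through $\Cn$.
\end{lemma}

\begin{proof}
Partition the cell lattice into dyadic cubes of side $2^k$. Let $X^k$ be the union of the cubes that have at least half of their cells in $X$. Let $Q$ be one such cube or the union of two adjacent ones, and let $n_Q$ be the number of faces of $\partial X$ with both cells in $Q$. The discrete $\ell^1$ Poincar\'e inequality gives
\begin{equation}\label{iso}
\min\{|X\cap Q|,|Q\setminus X|\}\le C2^kn_Q .
\end{equation}
Summing over single cubes yields $|X\triangle X^k|\le C2^kn$, and hence the bound on $|X^k\triangle X^{k+1}|$.

Call a pair of adjacent cubes \emph{split} if exactly one of them belongs to $X^k$. If $Q$ is the union of a split pair, then the left-hand side of \eqref{iso} is at least $|Q|/4$. So $n_Q\ge c2^{k(d-1)}$. Each face lies in at most $2d$ pairs, and therefore there are at most $n_k=C_1n2^{-k(d-1)}$ split pairs, where $C_1\ge1$ depends only on $d$. The split pairs determine the finite set $X^k$. Let $K$ be the first index with $n_K<1$. Then $X^K=\emptyset$ and $2^K\le Cn^{1/(d-1)}$.

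Let $k<K$. Every split pair contains a face of $\partial X$, and $\partial X$ is visited by a walk from $0$ of length at most $Cn$. List the split pairs in the order in which this walk first meets them. Describe each pair by its direction and by the position of its lower cube in the lattice of cubes. Starting from the origin, the successive differences of these positions have total $\ell^1$ length at most $C(n+n_k)\le Cn$. The number of such lists with at most $n_k$ entries is at most
\[
(Cn/n_k)^{dn_k}\le\exp\bigl(C(k+1)n_k\bigr).
\]
This bounds the number of possible sets $X^k$. The bound for pairs follows by multiplying the bounds for $k$ and $k+1$.
\end{proof}

\end{document}
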